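\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dett}{\operatorname{det}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Generic stabilisability for time-delayed feedback control with constant gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Time-delayed (Pyragas) feedback aims to stabilise a periodic orbit by a linear controller that has constant coefficients and vanishes on the orbit. General existence results have so far needed gains that are switched in step with the orbit. For constant gains such results have been considered unlikely.

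We prove that constant gains suffice if the Pyragas difference is fed back at finitely many delays. Fix one forcing direction and one scalar linear measurement. Then, for a generic vector field, every periodic orbit can be stabilised in this way, at any prescribed exponential rate. The additional delays are needed: in each dimension $n\geq3$ there is an open set of vector fields with a periodic orbit that neither the original nor the extended Pyragas scheme can stabilise with any constant gain matrix.

The positive result follows from a necessary and sufficient criterion: a stabilising controller exists exactly when there is a stabilising transfer function that is merely continuous. The same criterion shows that generic linear periodic systems can be stabilised by time-invariant output feedback.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $x_*$ be an unstable periodic orbit of $\dot x=f(x)$ in $\R^n$, with period $T$. Pyragas \cite{P92} suggested measuring one scalar $y$, forcing the system by one scalar $u$,
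\begin{equation}\label{eq:plant}
\dot x(t)=f(x(t))+bu(t),\qquad y(t)=c^Tx(t),
\end{equation}
and closing the loop by $u(t)=K_0[y(t-T)-y(t)]$ with a constant $K_0$. This feedback is \emph{non-invasive}, meaning that it vanishes on $x_*$. It is also linear and time-invariant, so it runs without a reference signal and without knowledge of the phase of the oscillation. Both properties are shared by the extended scheme of Socolar \emph{et al} \cite{SSG94}. With access to all variables, this scheme reads
\begin{equation}\label{eq:etdf}
\dot x(t)=f(x(t))+K[\tilde x(t)-x(t)],\qquad
\tilde x(t)=(1-\epsilon)\tilde x(t-T)+\epsilon x(t-T),
\end{equation}
where $K\in\R^{n\times n}$ and $\epsilon\in(0,1]$. Pyragas' scheme is the case $\epsilon=1$, $K=K_0bc^T$.

The basic question is whether feedback of this kind works for typical periodic orbits. Sieber \cite{S16} proved that it does if one gives up constant gains. His controller measures the whole state, has small $\epsilon$, and acts by one short impulse per period. The impulse is triggered by a clock or by a Poincar\'e section, so the controller is either time-dependent or nonlinear. He also gave an orbit for which each constant gain fails at small $\epsilon$, and judged general positive results for constant gains to be unlikely, as none were known even for classical feedback in linear periodic systems.

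We keep the scalar input, the scalar output and the constant gains of the original proposal. The only change is that the difference signal passes through a delay line with finitely many taps:
\begin{equation}\label{eq:taps}
u(t)=\sum_{j=0}^{N}K_j\,[\,y(t-j\tau-T)-y(t-j\tau)\,],\qquad K_j\in\R,\quad \tau>0.
\end{equation}
This law is again linear, time-invariant and non-invasive, and it has no unstable internal dynamics.

\paragraph{Main results}
We give $C^\infty(\R^n;\R^n)$ the topology of uniform convergence of all derivatives on compact sets. A set is \emph{residual} if it contains a countable intersection of open dense sets. Periodic orbits are non-constant, and $T$ is their minimal period.

\begin{theorem}[Generic stabilisability with constant gains]\label{thm:main}
Let $n\geq2$ and let $b,c\in\R^n$ be non-zero. There is a residual set of vector fields $f\in C^\infty(\R^n;\R^n)$ with the following property. For every periodic orbit $x_*$ of $f$ and every $r\in(0,1]$ there exist $\tau>0$, $N$ and constants $K_0,\ldots,K_N$ such that $x_*$, as a periodic orbit of \eqref{eq:plant},\,\eqref{eq:taps}, has an algebraically simple Floquet multiplier $1$, and all its other multipliers have modulus less than $r$.
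\end{theorem}

The controlled system is an autonomous retarded delay differential equation (DDE). Hence $x_*$ is exponentially orbitally stable with asymptotic phase \cite[Ch.~10]{HL93}. The second result shows that the taps cannot be traded for more inputs, more outputs or the parameter $\epsilon$.

\begin{theorem}[Robust failure of a single delay]\label{thm:neg}
Let $n\geq3$. There is a non-empty $C^1$-open set of vector fields $f$ on $\R^n$, each having a hyperbolic periodic orbit $x_*$ with the following property. For every $K\in\R^{n\times n}$ and every $\epsilon\in(0,1]$, the periodic orbit $x=\tilde x=x_*$ of \eqref{eq:etdf} has a Floquet multiplier of modulus greater than $1$.
\end{theorem}

\paragraph{Remarks --- Individual orbits}
Theorem~\ref{thm:crit} gives a necessary and sufficient condition for a given orbit. Theorem~\ref{thm:explicit} gives sufficient conditions that can be checked from the frequency response of the uncontrolled linearisation. They do not restrict the number, size or sign of the unstable multipliers. Section~\ref{sec:hopf} verifies them for the constant-gain counterexample of \cite{S16}.

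\paragraph{Forced systems and classical feedback}
Under the same conditions, the odd number limitation is the only obstruction to \eqref{eq:taps} in periodically forced systems. If non-invasiveness is not required, there is no obstruction (Corollary~\ref{cor:forced}).

\paragraph{Choice of delays}
Every sufficiently small $\tau$ is admissible in Theorem~\ref{thm:main}. The theorem also remains true if the control loop has an arbitrary known latency.

\paragraph{Practical considerations}
Theorem~\ref{thm:main} is a local existence result. The gains depend on the linearisation along $x_*$. The proof uses polynomial approximation and gives no useful bound on $N$, on the gains or on the basin of attraction.

\section{Review: existence of stabilising gains}
\label{sec:review}
For constant gains, most general results are restrictions. A hyperbolic orbit of a forced system cannot be stabilised if it has an odd number of real multipliers greater than $1$ \cite{N97}. Fiedler \emph{et al} \cite{FFGHS07} showed that this \emph{odd number limitation} fails for autonomous systems. What remains of it there is an inequality for the gains \cite{HA12,AH13}, with variants for symmetric systems \cite{HKR17}. De Wolff and Schneider \cite{dWS21} proved that control preserves the geometric multiplicity of the multiplier $1$, and they excluded classes of gain matrices that commute with the linearisation. We know of no earlier open set of autonomous systems on which all gain matrices fail.

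Positive results for constant gains concern special situations, such as orbits near a bifurcation \cite{FFGHS07} or with an unstable multiplier near $1$ \cite{PN13}. Results of wider scope use time-dependent gains \cite{L14,S16,CHT18}, as does the classical theory of linear periodic systems \cite{B69,WX14}.

Adding a filter or further delays to Pyragas' scheme is not new. Basso, Genesio and Tesi \cite{BGT97} designed filters for a class of forced systems from sufficient stability criteria. Ahlborn and Parlitz \cite{AP04} used several delays for equilibria, and Pyragas \cite{P01} introduced an unstable filter. Existence theorems for dynamic delayed feedback are known for equilibria \cite{KHKM01} and for fixed points of maps \cite{YHU01}, where the linearisation is time-invariant.

Our proofs draw on the following ideas. The frequency response in Section~\ref{sec:spec} is the harmonic transfer function \cite{WH90}, and regularised determinants were applied to it in \cite{ZH05}. The two parts of our criterion are analogous to the absence of fixed modes in decentralised control \cite{WD73} and to the parity condition for stabilising a time-invariant plant by a stable controller \cite{YBL74}. The passage from continuous to holomorphic solutions is an Oka principle. We prove it directly, by the method of approximation and gluing that is standard in that subject \cite{G89,F17}. The proof of Theorem~\ref{thm:neg} uses commutators to generate polynomial dependence on a parameter, as in ensemble control \cite{LK06}, and a classical way of closing a curve with prescribed tangent directions \cite{F51}.

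\section{Spectrum of the linearisation for constant gains}
\label{sec:spec}
Consider the linear system
\begin{equation}\label{eq:lin}
\dot x=A(t)x+b(t)u,\qquad y=c(t)^Tx
\end{equation}
with smooth real $T$-periodic coefficients. For \eqref{eq:plant} we have $A(t)=\partial_xf(x_*(t))$, and $b,c$ are constant. Allowing periodic $b,c$ covers inputs and outputs that enter nonlinearly. Let $\Phi(t)$ be the fundamental matrix of $\dot x=A(t)x$ with $\Phi(0)=I$, and let $P_0=\Phi(T)$. Until Corollary~\ref{cor:forced} we assume that $1$ is an eigenvalue of $P_0$, as it is for autonomous orbits.

Fix $r=e^{-\gamma T}$ with $\gamma\geq0$. We call the feedback \eqref{eq:taps} \emph{$r$-stabilising} if the multipliers of \eqref{eq:lin},\,\eqref{eq:taps} are as in Theorem~\ref{thm:main}. We write
\begin{gather*}
\omega=2\pi/T,\qquad \theta(s)=1-e^{-sT},\qquad d(s)=\det(I-e^{-sT}P_0),\\
\HH=\{\Re s\geq-\gamma\},\qquad \Omega=\{\Re s>-\gamma-1\},\qquad
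\Gamma=\{s\in\HH: e^{sT}\in\R\}.
\end{gather*}
Thus $\Gamma$ consists of the horizontal rays in $\HH$ at heights $j\omega/2$, $j\in\Z$. We call $s$ an \emph{exponent} of $\lambda=e^{sT}$. A function $Q$ is \emph{symmetric} if $Q(\bar s)=\overline{Q(s)}$.

\paragraph{Frequency response}
If $d(s)\neq0$, the input $u=e^{st}$ has a unique response $x=e^{st}v_s(t)$ with $T$-periodic $v_s$. For $m\in\Z$ define
\begin{equation}\label{eq:gm}
g_m(s)=\frac1T\int_0^Te^{-\ii m\omega t}c(t)^Tv_s(t)\dd t,\qquad G_m(s)=d(s)g_m(s).
\end{equation}
So $g_m(s)$ is the amplitude of the output at the frequency $s+\ii m\omega$, and $g_{-m}(\bar s)=\overline{g_m(s)}$. Put $z=e^{-sT}$ and $J(t)=\int_0^te^{st'}\Phi(t')^{-1}b(t')\dd t'$. Variation of constants gives
\begin{equation}\label{eq:voc}
d(s)v_s(t)=e^{-st}\Phi(t)\left[\operatorname{adj}(I-zP_0)\,zP_0J(T)+d(s)J(t)\right],
\end{equation}
so each $G_m$ extends to an entire function.

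\paragraph{Characteristic function}
The feedback \eqref{eq:taps} multiplies the signal $e^{st}$ by $-\theta(s)Q(s)$, where
\begin{equation}\label{eq:Q}
Q(s)=\sum_{j=0}^NK_je^{-j\tau s}.
\end{equation}
A Floquet solution with exponent $s$ contains all frequencies $s+\ii k\omega$. It therefore depends on the whole sequence of values $X_k=Q(s+\ii k\omega)$. We treat these values as independent variables $X\in\ell^\infty=\ell^\infty(\Z;\C)$.

\begin{lemma}[Characteristic function]\label{lem:char}
There are a function $D:\Omega\times\ell^\infty\to\C$ and symmetric holomorphic functions $\eta,\nu$ on $\Omega$, with $\nu$ nowhere zero, such that the following hold.
\begin{itemize}
\item[\textup{(D1)}] $D$ is holomorphic. Uniformly for $X$ in bounded sets, it is bounded and tends to $1$ as $\Re s\to\infty$.
\item[\textup{(D2)}] $D(s+\ii\omega;(X_{k+1})_k)=D(s;X)$ and $D(\bar s;(\overline{X_{-k}})_k)=\overline{D(s;X)}$.
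\item[\textup{(D3)}] If $s^j\to s$ in $\Omega$, and the $X^j$ are bounded in $\ell^\infty$ and converge to $X$ entrywise, then $D(s^j;X^j)\to D(s;X)$.
\item[\textup{(D4)}] For each $k$, $\exp(\eta(s+\ii k\omega)X_k)\,D(s;X)$ is an affine function of $X_k$.
\item[\textup{(D5)}] If $X$ vanishes outside a finite set $F$ and $d(s)\neq0$, then
\[
D(s;X)=\nu(s)\,e^{-\sum_k\eta(s+\ii k\omega)X_k}\,\frac{d(s)}{\theta(s)}\,
\det\bigl[\delta_{kl}+\theta(s)X_k\,g_{k-l}(s+\ii l\omega)\bigr]_{k,l\in F}.
\]
\item[\textup{(D6)}] The feedback \eqref{eq:taps} is $r$-stabilising if and only if, for $Q$ as in \eqref{eq:Q}, the function
\begin{equation}\label{eq:DQ}
D_Q(s)=D\bigl(s;(Q(s+\ii k\omega))_{k}\bigr)
\end{equation}
has no zero in $\HH$.
\end{itemize}
\end{lemma}

The proof is in Section~\ref{app:char}. Formula \eqref{eq:DQ} makes sense for every bounded function $Q$ on a half-plane in $\Omega$, or on $\Gamma$. By (D2), $D_Q$ has period $\ii\omega$, and it is symmetric if $Q$ is. If $Q$ is bounded and holomorphic, then $s\mapsto(Q(s+\ii k\omega))_k\in\ell^\infty$ is holomorphic by Cauchy's estimates, and so is $D_Q$.

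\paragraph{Non-real multipliers}
Let $\mathcal A$ be the set of symmetric functions $Q$ that are bounded and holomorphic on $\{\Re s>-\gamma'\}$ for some $\gamma'\in(\gamma,\gamma+1)$, and for which $D_Q$ has no zero on $\Gamma$. For $Q\in\mathcal A$ let $\mathcal N(Q)$ be the number of zeros of $D_Q$, with multiplicity, in one of the half-strips that make up $\HH\setminus\Gamma$. This number is finite by (D1), and it is the same for all half-strips by (D2). We call $s$ a \emph{fixed exponent} if $D(s;X)=0$ for all $X$.

\begin{lemma}[Removal of a pair of non-real multipliers]\label{lem:remove}
Assume that $\HH\setminus\Gamma$ contains no fixed exponent. If $Q\in\mathcal A$ and $\mathcal N(Q)>0$, then there is a $\tilde Q\in\mathcal A$ with $\mathcal N(\tilde Q)<\mathcal N(Q)$.
\end{lemma}

\paragraph{Outline of proof (the full proof is in Section~\ref{app:remove})}
We join a zero $s_0$ to the boundary of the half-plane by a thin channel. The channel is disjoint from its translates by multiples of $\ii\omega$ and from all their mirror images. If $Q$ changes substantially only in the channel and its mirror image, then for each $s$ at most one variable $X_k$ changes substantially. By (D4), a zero in the channel occurs only when $Q(s)$ takes one forbidden value $\phi(s)$. We therefore set $\tilde Q=\phi+\exp(\cdots)$ there. Runge's theorem makes this expression close to $Q$ along the edge of the channel. A contraction argument removes the remaining mismatch.

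\begin{theorem}[Criterion for stabilisability with constant gains]\label{thm:crit}
The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] There is an $r$-stabilising feedback \eqref{eq:taps}.
\item[\textup{(ii)}] There is a bounded continuous symmetric $Q:\HH\to\C$ such that $D_Q$ has no zero in $\HH$.
\item[\textup{(iii)}] There is no fixed exponent in $\HH\setminus\Gamma$, and there is a bounded continuous symmetric $Q:\Gamma\to\C$ such that $D_Q$ has no zero on $\Gamma$.
\end{itemize}
If they hold, then every sufficiently small $\tau>0$ can be used in \textup{(i)}.
\end{theorem}

\begin{proof}
Property (D6) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). We repeatedly use Lemma~\ref{lem:conv}, by which the absence of zeros persists under bounded, locally uniform approximation of $Q$.

After multiplication by a cut-off function of $|s|$, we may assume that $Q$ has compact support in $\Gamma$. The image of $\Gamma\cup\{\infty\}$ under $s\mapsto1/(s+\gamma+2)$ is compact, has empty interior and has connected complement. On such a set every continuous function is a uniform limit of polynomials (Mergelyan's theorem \cite[Ch.~20]{R87}). Hence $Q$ is a uniform limit on $\Gamma$ of polynomials in $1/(s+\gamma+2)$. As $Q$ is symmetric, we can take their coefficients real. This shows that $\mathcal A$ is not empty.

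Applying Lemma~\ref{lem:remove} finitely many times, we obtain $Q\in\mathcal A$ such that $D_Q$ has no zero in $\HH$. Let $Q$ be bounded and holomorphic for $\Re s>-\gamma'$, where $\gamma'>\gamma$. Put
\[
Q_\tau(s)=Q\Bigl(-\gamma'+\frac{1-\zeta}{\tau}\Bigr),\qquad \zeta=e^{-\tau(s+\gamma')}.
\]
As $\tau\to0$, $Q_\tau\to Q$ boundedly and locally uniformly on $\HH$. So $D_{Q_\tau}$ has no zero in $\HH$ for all small $\tau$. As a function of $\zeta$, $Q_\tau$ is holomorphic in the unit disc with real Taylor coefficients. On $\HH$ we have $|\zeta|\leq e^{-\tau(\gamma'-\gamma)}<1$, so the Taylor polynomials converge uniformly on $\HH$. They have the form \eqref{eq:Q}, and (D6) gives (i).
\end{proof}

\paragraph{Remark --- latency}
A latency $\tau_0$ in the loop replaces $X_k$ by $e^{-(s+\ii k\omega)\tau_0}X_k$. This preserves (D1)--(D4), with $e^{-s\tau_0}\eta(s)$ in place of $\eta(s)$, and (D6) holds with the same proof. It also preserves (iii), since $Q$ can be taken to have compact support there. Thus latency does not affect stabilisability.

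\paragraph{Real multipliers}
For a time-invariant plant, the condition on $\Gamma$ leads to parity obstructions as in \cite{YBL74}. A periodic plant can transfer an input $e^{st}$ to the conjugate frequency $\bar s$ when $s\in\Gamma$. The next theorem shows that this coupling removes the obstructions.

\begin{theorem}[Sufficient conditions in terms of the frequency response]\label{thm:explicit}
An $r$-stabilising feedback \eqref{eq:taps} exists if each eigenvalue $\lambda$ of $P_0$ with $|\lambda|\geq r$ satisfies the following.
\begin{itemize}
\item[\textup{(C1)}] If $\lambda\notin\R$, then $G_0(s)\neq0$ for some exponent $s$ of $\lambda$.
\item[\textup{(C2)}] If $\lambda\in\R$, then there is an integer $m\geq1$ with $(-1)^m=\operatorname{sign}\lambda$ such that $G_m(\sigma-\ii m\omega/2)\neq0$ for all real $\sigma$ with $r\leq e^{\sigma T}\leq|\lambda|$.
\end{itemize}
\end{theorem}

\begin{proof}
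We verify (iii). Let $s\in\HH\setminus\Gamma$, so that $\theta(s)\neq0$. Let $X_k=\xi$ for one $k$, with all other entries zero. By (D5) and continuity, $D(s;X)$ is a non-zero multiple of $d(s)+\theta(s)\xi G_0(s+\ii k\omega)$. By (C1) this is non-zero for some $k$ and $\xi$. So $s$ is not fixed.

The two parts of $\Gamma$ on which $e^{sT}$ is positive or negative are each invariant under conjugation and under translation by $\ii\omega$. We treat them separately. If $P_0$ has no real eigenvalue of the given sign with modulus at least $r$, we take $Q=0$ on that part. Otherwise let $\lambda$ be the one of largest modulus, and take $m$ from (C2). By continuity there is $\sigma_1>T^{-1}\log|\lambda|$ such that $G_m(s)\neq0$ for
\[
s=\sigma-\ii m\omega/2,\qquad \sigma\in[-\gamma,\sigma_1].
\]
On this line $d$ and $\theta$ are real, and $s+\ii m\omega=\bar s$. Let $X_0=\xi$ and $X_m=\bar\xi$, with all other entries zero. The function
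\[
h_\sigma(\xi)=\nu(s)^{-1}e^{2\Re(\eta(s)\xi)}D(s;X)
\]
is continuous in $(\sigma,\xi)$. For $d(s)\neq0$, (D5) gives
\begin{equation}\label{eq:herm}
h_\sigma(\xi)=\frac d\theta\Bigl(|1+\theta\xi g_0|^2-\theta^2|\xi|^2|g_m|^2\Bigr)
=\alpha_0+2\Re(\alpha_1\xi)+\alpha_2|\xi|^2,
\end{equation}
where $\alpha_0=d/\theta$, $\alpha_1=dg_0$ and $\alpha_2=d\theta(|g_0|^2-|g_m|^2)$, all evaluated at $s$. Therefore
\begin{equation}\label{eq:disc}
|\alpha_1|^2-\alpha_0\alpha_2=|G_m(s)|^2>0.
\end{equation}
By continuity, the last expression in \eqref{eq:herm} and the identity \eqref{eq:disc} extend to the zeros of $d$. By \eqref{eq:disc}, the set $\{\xi:h_\sigma(\xi)>0\}$ is a disc, a half-plane or the exterior of a disc. In each case it is non-empty and connected.

For $\sigma\geq\sigma_1$ we have $h_\sigma(0)=d/\theta>0$, because this quotient has no zero there and tends to $1$. The open set $\{(\sigma,\xi):h_\sigma(\xi)>0\}$ contains the graph of a continuous function $\xi(\sigma)$ on $[-\gamma,\infty)$ that vanishes for $\sigma\geq\sigma_1$. Indeed, by compactness it contains the closure of the graph of such a step function. Each jump can then be replaced by a path in the fibre, traversed sufficiently fast.

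Set $Q(\sigma-\ii m\omega/2)=\xi(\sigma)$ and $Q(\sigma+\ii m\omega/2)=\overline{\xi(\sigma)}$, and set $Q=0$ on the other rays of this part of $\Gamma$. Then $D_Q\neq0$ on one of its rays, and hence on all of them by periodicity.
\end{proof}

\begin{lemma}[Genericity of the conditions]\label{lem:generic}
Let $n\geq2$ and let $b,c\in\R^n$ be non-zero. For a residual set of $f\in C^\infty(\R^n;\R^n)$, the linearisation along every periodic orbit satisfies \textup{(C1)} and \textup{(C2)} for all $r\in(0,1]$. The same conditions hold for \eqref{eq:lin} for a residual set of smooth $T$-periodic matrix functions $A$.
\end{lemma}

The reason is that $G_m$ is complex-valued while $\sigma$ is real, so a zero in (C2) means two equations for one unknown. Section~\ref{app:generic} gives the proof. Theorem~\ref{thm:explicit} and Lemma~\ref{lem:generic} together prove Theorem~\ref{thm:main}.

\paragraph{Systems without trivial multiplier}
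We now drop the assumption that $1$ is an eigenvalue of $P_0$.

\begin{corollary}[Classical feedback and forced systems]\label{cor:forced}
Let \eqref{eq:lin} satisfy \textup{(C1)} and \textup{(C2)}.
\begin{itemize}
\item[\textup{(a)}] There is a feedback $u(t)=-\sum_{j=0}^NK_jy(t-j\tau)$ for which all multipliers have modulus less than $r$.
\item[\textup{(b)}] There is a feedback \eqref{eq:taps} for which all multipliers have modulus less than $r$ if and only if $\det(I-P_0)>0$.
\end{itemize}
\end{corollary}

\begin{proof}
In Section~\ref{app:char}, $D$ is defined as $\Delta(s;\theta X)/\theta$, where $\Delta$ is a determinant whose zeros give all multipliers. Use $\Delta(s;X)$ instead for (a), and $\Delta(s;\theta X)$ for (b). Both satisfy (D1)--(D4), so the proof of Theorem~\ref{thm:crit} applies to them.

For (a), repeat the proof of Theorem~\ref{thm:explicit} with $\theta$ replaced by $1$. For (b), the factor $d/\theta$ in (D5) and \eqref{eq:herm} becomes $d$, and the right-hand side of \eqref{eq:disc} becomes $\theta^2|G_m|^2$. At a zero of $\theta$ we have $h_\sigma\equiv\det(I-P_0)$. If this number is positive, the fibre is all of $\C$ and the proof goes through.

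Conversely, in case (b) $D_Q$ is real on $[0,\infty)$, tends to $1$, and equals $\nu(0)\det(I-P_0)$ at $0$. Here $\nu(0)>0$, since $\nu$ is real and non-zero on $[0,\infty)$ and tends to $1$. So $D_Q$ has a zero in $[0,\infty)$ if $\det(I-P_0)\leq0$. This is the usual odd number argument \cite{N97}.
\end{proof}

\section{Feedback with a single delay}
\label{sec:single}
We turn to Theorem~\ref{thm:neg}. For $K\in\C^{n\times n}$ let $P(K)$ be the monodromy matrix of $\dot x=[A(t)-K]x$. For real $K$ and $\epsilon\in(0,1]$ put
\begin{equation}\label{eq:F}
F(\mu)=\det[I-z(\mu)P(\mu K)],\qquad z(\mu)=\frac{1-\mu}{1-(1-\epsilon)\mu}.
\end{equation}
This is the characteristic function of \cite{S16} in another variable. If $F(\mu)=0$, then $\dot x=[A-\mu K]x$ has a non-zero solution with $x(t-T)=z(\mu)x(t)$. Together with $\tilde x=(1-\mu)x$ it solves the linearisation of \eqref{eq:etdf}, so $1/z(\mu)$ is a multiplier. The inequality $|z(\mu)|<1$ is equivalent to $(2-\epsilon)|\mu|^2<2\Re\mu$. Hence, for every $\epsilon$,
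\begin{equation}\label{eq:unst}
\text{a zero of $F$ with $\Re\mu>|\mu|^2$ gives a multiplier of modulus greater than $1$.}
\end{equation}

We construct orbits for which $P(K)$ is close to an explicit function. Fix $\Lambda_1>\dots>\Lambda_n>0$ with $\Lambda_2=1$, and non-zero numbers $h_1>\dots>h_n$ with sum $0$. Since $n\geq3$, we have $\Lambda_1>1>\Lambda_n$. Define
\begin{gather*}
\kappa(K)=\tfrac1n\tr K,\qquad K^\circ=K-\kappa(K)I,\qquad q(K)=\sum_{j,l}(K^\circ_{jl})^2,\\
P^\infty(K)=\diag\bigl(\Lambda_j\exp[h_jq(K)-\kappa(K)]\bigr)_{j=1}^n.
\end{gather*}

\begin{lemma}[Realisation of the model]\label{lem:real}
There are smooth vector fields $f_i$ on $\R^n$ with periodic orbits of period $1$ whose matrices $P^i(K)$ converge to $P^\infty(K)$ as $i\to\infty$, locally uniformly in $K\in\C^{n\times n}$.
\end{lemma}

The proof is in Section~\ref{app:real}.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
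For large $i$ the orbit of $f_i$ is hyperbolic, so it persists under $C^1$-small perturbations near the orbit. Suppose that the theorem is false. Then for each large $i$ there is an arbitrarily small perturbation of $f_i$ whose continued orbit has no multiplier outside the closed unit disc for some $(K_i,\epsilon_i)$. We choose the perturbations so small that their matrices, again called $P^i$, still converge locally uniformly to $P^\infty$. Let $F_i$ and $z_i$ be the corresponding functions \eqref{eq:F}. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: the $K_i$ are bounded.} For real $K$ we have $q(K)\geq0$, so the diagonal entries of $P^\infty(K)$ are positive and strictly decreasing. For large $i$ the real matrices $P^i(\mu K_i)$, $\mu\in[0,1]$, therefore have real simple eigenvalues. The largest one, $\Lambda(\mu)$, is continuous in $\mu$. The product $z_i(\mu)\Lambda(\mu)$ exceeds $1$ at $\mu=0$ and vanishes at $\mu=1$. So $F_i$ has a zero in $(0,1)$, and \eqref{eq:unst} gives a contradiction.

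\emph{Case 2: $\|K_i\|\to\infty$ and $K_i/\|K_i\|\to K_*$.} Put $q_*=q(K_*)\geq0$ and $\kappa_*=\kappa(K_*)$. These are not both zero. As $\mu\to0$, $z(\mu)\to1$ uniformly in $\epsilon$. Hence, locally uniformly in $\zeta\in\C$,
\[
F_i(\zeta/\|K_i\|)\to\prod_{j=1}^n\bigl(1-\Lambda_j\exp[h_jq_*\zeta^2-\kappa_*\zeta]\bigr).
\]
No factor vanishes identically. We claim that the product has a zero $\zeta_*$ with $\Re\zeta_*>0$. If $q_*=0$, take whichever of $\kappa_*^{-1}\log\Lambda_1$ and $\kappa_*^{-1}\log\Lambda_n$ is positive. If $q_*>0$, the equation $h_1q_*\zeta^2-\kappa_*\zeta+\log\Lambda_1=2\pi\ii l$ has a root whose argument tends to $\pi/4$ as the integer $l$ tends to $\infty$. This proves the claim.

By Hurwitz's theorem $F_i$ has zeros $\mu_i=\zeta_i/\|K_i\|$ with $\zeta_i\to\zeta_*$. For large $i$ they satisfy $\Re\mu_i>|\mu_i|^2$, and \eqref{eq:unst} again gives a contradiction.
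\end{proof}

The open set just obtained meets the residual set of Theorem~\ref{thm:main}. So there are orbits that \eqref{eq:taps} stabilises with one input and one output, while \eqref{eq:etdf} fails with $n$ inputs and $n$ outputs.

\section{Illustrative example: Hopf normal form}
\label{sec:hopf}
We identify $x,b,c\in\R^2$ with complex numbers $\hat x,\hat b,\hat c$ and consider
\begin{equation}\label{eq:hopf}
\dot{\hat x}=(p+\ii+|\hat x|^2)\hat x+\hat bu,\qquad y=\Re\bigl(\overline{\hat c}\,\hat x\bigr),\qquad p<0.
\end{equation}
The orbit $\hat x=\sqrt{-p}\,e^{\ii t}$ has period $2\pi$ and multipliers $1$ and $e^{-4\pi p}>1$. For $\hat b=1+\ii$, Sieber \cite{S16} showed that each constant gain vector fails in the extended scheme once $\epsilon$ is small enough.

\begin{lemma}[Stabilisability of the whole Hopf branch]
For all $p<0$, all non-zero $b,c\in\R^2$ and all $r\in(0,1]$, this orbit has an $r$-stabilising feedback \eqref{eq:taps}.
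\end{lemma}

\begin{proof}
Write $\hat x=e^{\ii t}(\sqrt{-p}+\rho+\ii\phi)$ with real $\rho,\phi$. The linearisation is
\begin{gather*}
\dot\rho=-2p\rho+\Re(\hat be^{-\ii t})u,\qquad \dot\phi=\Im(\hat be^{-\ii t})u,\\
y=\tfrac12\overline{\hat c}\,e^{\ii t}(\rho+\ii\phi)+\tfrac12\hat c\,e^{-\ii t}(\rho-\ii\phi).
\end{gather*}
For the input $u=e^{(\sigma-\ii)t}$, the responses $\rho$ and $\phi$ are combinations of $e^{\sigma t}$ and $e^{(\sigma-2\ii)t}$. Their coefficients of $e^{\sigma t}$ are $\overline{\hat b}/(2\sigma+4p)$ and $\ii\overline{\hat b}/(2\sigma)$. The coefficient of $e^{(\sigma+\ii)t}$ in $y$ is therefore
\[
g_2(\sigma-\ii)=\frac{\overline{\hat b\hat c}}4\Bigl(\frac1{\sigma+2p}-\frac1\sigma\Bigr).
\]
Multiplication by $d$ gives
\[
G_2(\sigma-\ii)=-\frac{p\,\overline{\hat b\hat c}}{2}\cdot
\frac{1-e^{-2\pi\sigma}}{\sigma}\cdot\frac{1-e^{-2\pi(\sigma+2p)}}{\sigma+2p}.
\]
The last two quotients extend to positive functions on $\R$. So (C2) holds with $m=2$, and (C1) is void.
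\end{proof}

\section{Conclusion and Outlook}
\label{sec:conc}
For generic autonomous systems, nothing is lost in stabilisability or in the attainable decay rate by asking that the controller be linear, time-invariant and non-invasive, with one input and one output. The restriction to a single delay does cause a loss, and it does so on an open set of systems.

The main open question is quantitative. One would like to know how many taps a given orbit needs, and how the attainable robustness deteriorates with its instability. We also do not know whether Theorem~\ref{thm:neg} holds for $n=2$. Its proof uses a saddle orbit and the fact that generic closed curves in $\R^n$, $n\geq3$, are embedded.

\appendix
\section{Auxiliary lemmas and details of proofs}

\begin{lemma}[Persistence under approximation]\label{lem:conv}
Let $D$ satisfy \textup{(D1)--(D3)}, and let $S=\HH$ or $S=\Gamma$. Let $Q_j$ be uniformly bounded continuous functions on $S$ that converge locally uniformly to $Q$. If $D_Q$ has no zero on $S$, then neither has $D_{Q_j}$ for large $j$.
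\end{lemma}

\begin{proof}
Suppose that $D_{Q_j}(s^j)=0$ along a subsequence. By (D2) we may assume $0\leq\Im s^j\leq\omega$, and by (D1) the real parts are bounded. A further subsequence converges to some $s\in S$. Then (D3) gives $D_Q(s)=0$.
\end{proof}

\begin{lemma}[Prescribing the linearisation]\label{lem:tube}
Let $x_*$ be a smooth embedded closed curve with period $T$, and let $A$ be smooth and $T$-periodic with $\ddot x_*=A\dot x_*$. Then $x_*$ is an orbit of a smooth vector field $f$ with $\partial_xf(x_*(t))=A(t)$. Given such an $f$, every small smooth periodic change $\delta A$ with $\delta A\,\dot x_*=0$ is produced by a small change of $f$ that preserves $x_*$.
\end{lemma}

\begin{proof}
Write the points of a tubular neighbourhood as $x_*(t)+w$ with $w\perp\dot x_*(t)$. Put $f=\dot x_*(t)+A(t)w$ and $\delta f=\delta A(t)w$, respectively, and multiply by a fixed cut-off function.
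\end{proof}

\subsection{Proof of Lemma~\ref{lem:char}}
\label{app:char}
We use the following facts on the regularised determinant \cite[Ch.~9]{Si05}. The map $M\mapsto\dett(I+M)$ is holomorphic on the Hilbert--Schmidt operators and bounded on bounded sets. It vanishes exactly when $I+M$ is not invertible. It is invariant under similarity, and it equals $1$ for Volterra operators $M$. For $W$ of finite rank,
\begin{equation}\label{eq:det2}
\dett[(I+W)(I+M)]=\det(I+W)\,\dett(I+M)\,e^{-\tr[W(I+M)]}.
\end{equation}

\paragraph{Definition and (D1)--(D3)}
Let $X\in\ell^\infty$ act on scalar periodic functions by multiplying $e^{\ii k\omega t}$ by $X_k$. Put $a=\gamma+2$. On $T$-periodic $\C^n$-valued functions define
\[
L(s;X)=s+\partial_t-A+bXc^T,\qquad R(s)=(s+a+\partial_t)^{-1},\qquad
\Delta(s;X)=\dett[L(s;X)R(s)].
\]
Here $LR=I+(bXc^T-A-a)R$ acts on $L^2$. The squared Hilbert--Schmidt norm of $R(s)$ is $n\sum_k|s+a+\ii k\omega|^{-2}$. It is bounded on $\Omega$ and tends to $0$ as $\Re s\to\infty$. This gives (D1) for $\Delta$. Conjugation by the multiplication operator $e^{\ii\omega t}$ and complex conjugation give (D2). Bounded entrywise convergence of $X^j$ implies strong convergence of the operators. After composition with $R(s)$ this becomes convergence in Hilbert--Schmidt norm, which gives (D3).

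Since $1$ is an eigenvalue of $P_0$, $\Delta(s;0)$ vanishes at the zeros $\ii k\omega$ of $\theta$, all of which are simple. Hence
\[
D(s;X)=\Delta(s;\theta(s)X)/\theta(s)
\]
is holomorphic. It inherits (D1)--(D3). Near the zeros of $\theta$ this follows from Cauchy's integral formula in $s$, with $X$ fixed.

\paragraph{(D4) and (D5)}
Let $Y$ have finite support and let $L=L(s;X)$ be invertible. Apply \eqref{eq:det2} with $I+M=LR$ and $W=bYc^TL^{-1}$. This gives
\begin{equation}\label{eq:rank}
\Delta(s;X+Y)=\Delta(s;X)\,\det(I+Yc^TL^{-1}b)\,e^{-\sum_k\eta_0(s+\ii k\omega)Y_k},
\end{equation}
where $\eta_0(s)=T^{-1}\int_0^Tc^TR(s)b\dd t$. The middle factor is affine in each $Y_k$. For fixed $X$, $L(s;X)$ is invertible outside a discrete set of $s$, since $\Delta(s;X)\to1$. By continuity we obtain (D4) with $\eta=\theta\eta_0$.

Now let $L=L(s;0)$. In the Fourier basis, $c^TL^{-1}b$ has the entries $g_{k-l}(s+\ii l\omega)$. So (D5) follows from \eqref{eq:rank} once we show that $\Delta(s;0)=\nu(s)d(s)$.

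Regard $L$ as a differential expression on $[0,T]$. Let $V$ be the inverse of $s+a+\partial_t$ with zero initial value, and put $\zeta=e^{-(s+a)T}$. Then
\[
R\psi=V\psi+(1-\zeta)^{-1}e^{-(s+a)t}(V\psi)(T).
\]
The operator $LV-I$ is Volterra, and $LR=(I+W)LV$ with $W=L(R-V)(LV)^{-1}$ of rank at most $n$. The operator $V(LV)^{-1}$ inverts $L$ with zero initial value. It therefore maps $L[e^{-(s+a)t}I]$ to $e^{-(s+a)t}I-e^{-st}\Phi(t)$. Hence
\[
\det(I+W)=\det\Bigl[I+\frac{\zeta I-e^{-sT}P_0}{1-\zeta}\Bigr]=\frac{d(s)}{(1-\zeta)^n}.
\]
By \eqref{eq:det2}, the claim holds with $\nu=(1-\zeta)^{-n}\exp(-\tr[L(R-V)])$.

\paragraph{(D6)}
Write the linear DDE \eqref{eq:lin},\,\eqref{eq:taps} as $\mathcal Lx=0$. Let $L_Q(s)$ be $L(s;X)$ with $X_k=\theta(s)Q(s+\ii k\omega)$. For periodic $v$ we have
\begin{equation}\label{eq:symbol}
\mathcal L(e^{st}v)=e^{st}L_Q(s)v.
\end{equation}
By Floquet theory for retarded equations \cite[Ch.~8]{HL93}, $e^{s_0T}$ is a multiplier if and only if there is a solution $e^{s_0t}v_0$ with periodic $v_0\neq0$. It is algebraically multiple if and only if there are two independent such solutions, or a solution $e^{s_0t}(v_1+tv_0)$ with periodic $v_1$ and $v_0\neq0$. By \eqref{eq:symbol} and its $s$-derivative, these two alternatives mean that $\dim\ker L_Q(s_0)\geq2$, or that
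\[
L_Q(s_0)v_0=0,\qquad L_Q(s_0)v_1+L_Q'(s_0)v_0=0,\qquad v_0\neq0
\]
has a solution.

Both alternatives are unchanged when $L_Q$ is multiplied by an invertible holomorphic operator function. Near $s_0$ we can write $L_QR=E(s)+W_0$, with $W_0$ constant and of finite rank and $E(s)$ close to $I$. Then $L_QR=(I+W_0E^{-1})E$. By \eqref{eq:det2} this reduces the question to a holomorphic matrix function, for which the two alternatives characterise a multiple zero of the determinant.

So the multipliers correspond to the zeros of $\dett(L_QR)=\theta D_Q$, and simple multipliers correspond to simple zeros. This is (D6). \qed

\subsection{Proof of Lemma~\ref{lem:remove}}
\label{app:remove}
Only (D1)--(D4) are used. We write $H^\infty(U)$ for the bounded holomorphic functions on $U$ with the supremum norm, and $U^*$ for the mirror image of $U$ in the real axis.

Let $Q\in\mathcal A$ be bounded and holomorphic for $\Re s>-\gamma'$, and let $s_0\in\HH\setminus\Gamma$ be a zero of $D_Q$. By (D1) and Cauchy's estimates, $D$ is Lipschitz in $X$ on bounded sets, uniformly in $s$. So a uniformly small symmetric holomorphic perturbation of $Q$ stays in $\mathcal A$. By Rouch\'e's theorem it does not increase $\mathcal N$. Using (D4), write
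\begin{equation}\label{eq:ab}
e^{\eta(s)X_0}D(s;X)=\alpha(s;X)+\beta(s;X)X_0,
\end{equation}
where $\alpha$ and $\beta$ are holomorphic and independent of $X_0$.

\paragraph{Step 1: we may assume that $\beta\neq0$ at the zero}
Let $X^0=(Q(s_0+\ii k\omega))_k$. For a finite set $F\subset\Z$ and $\xi\in\C^F$ put
\[
\pi_F(\xi)=e^{\sum_{k\in F}\eta(s_0+\ii k\omega)\xi_k}D(s_0;X^0+\xi).
\]
By (D4) this is a polynomial of degree at most one in each variable. Since $s_0$ is not fixed, (D3) shows that $\pi_F\not\equiv0$ for some $F$. Choose such an $F$ minimal. It is not empty, because $D_Q(s_0)=0$. By minimality $\pi_F$ vanishes whenever one $\xi_k$ does, so it is a non-zero multiple of $\prod_{k\in F}\xi_k$. After translating $s_0$ by a multiple of $\ii\omega$, we have $0\in F$.

The function $e(s)=(1-e^{(s_0-s)T})(1-e^{(\bar s_0-s)T})$ vanishes on $s_0+\ii\omega\Z$ and on $\bar s_0+\ii\omega\Z$. These sets are disjoint as $s_0\notin\Gamma$, so the zeros are simple. Put
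\[
E(s)=e(s)\sum_{k\in F\setminus\{0\}}
\left[\frac1{e'(s_0)(s-s_0-\ii k\omega)}+\frac1{e'(\bar s_0)(s-\bar s_0+\ii k\omega)}\right].
\]
This function is entire, symmetric and bounded on $\Omega$. Its value at $s_0+\ii k\omega$ is $1$ for $k\in F\setminus\{0\}$ and $0$ for all other $k$. Replace $Q$ by $Q+\delta E$ with small real $\delta\neq0$. By the form of $\pi_F$, the point $s_0$ is still a zero of $D_Q$, and now
\[
\beta_Q(s):=\beta\bigl(s;(Q(s+\ii k\omega))_k\bigr)\quad\text{satisfies}\quad\beta_Q(s_0)\neq0.
\]

\paragraph{Step 2: the channel}
Fix $\gamma_1\in(\gamma,\gamma')$ and put $\Omega_1=\{\Re s>-\gamma_1\}$. Let $\Sigma$ be the open strip $j\omega/2<\Im s<(j+1)\omega/2$ that contains $s_0$. The zeros of $D_Q\beta_Q$ are countable. So there is a nearly horizontal ray $\ell$ from $s_0$ to the left whose part in $\overline{\Omega_1}$ lies in $\Sigma$ and contains no such zero except $s_0$. For $\rho>0$ define
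\begin{align*}
B&=\{s\in\Omega_1:\dist(s,\ell)<3\rho\},&
Z&=\{s\in\Omega_1:\dist(s,\ell)\leq\rho\},\\
O&=B\setminus Z,&
U&=\Omega_1\setminus(Z\cup Z^*).
\end{align*}
Fix $\rho$ so small that the compact convex set $\overline B$ lies in $\Sigma$ and contains no zero of $D_Q\beta_Q$ except $s_0$. The strips $\Sigma+\ii k\omega$ are pairwise disjoint, and none of them meets $\Sigma^*$. Hence
\begin{equation}\label{eq:sheets}
B+\ii k\omega\subset U\qquad\text{for all }k\neq0.
\end{equation}

For $W$ in a small ball around $0$ in $H^\infty(U)$ and $s\in B$, define the forbidden value
\[
\phi_W(s)=-\frac{\alpha(s;X)}{\beta(s;X)},\qquad X_k=(Q+W)(s+\ii k\omega)\quad(k\neq0).
\]
This is well defined by \eqref{eq:sheets} and because $\beta_Q\neq0$ on $\overline B$. The map $W\mapsto\phi_W\in H^\infty(B)$ is Lipschitz on that ball. The function
\[
\psi=Q-\phi_0=e^{\eta Q}D_Q/\beta_Q
\]
is holomorphic near $\overline B$ and vanishes there only at $s_0$. It is thus a power of $s-s_0$ times a function without zeros on a convex neighbourhood of $\overline B$. Consequently it has a holomorphic logarithm off the ray $\ell$, in particular near the compact set
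\[
\{s:\Re s\geq-\gamma_1,\ \rho\leq\dist(s,\ell)\leq3\rho\}\supset O.
\]
The complement of this set is the union of the connected sets $\{\Re s<-\gamma_1\}$, $\{\dist(s,\ell)<\rho\}$ and $\{\dist(s,\ell)>3\rho\}$. It is connected, since the first of them meets the other two. By Runge's theorem \cite[Ch.~13]{R87}, $\log\psi$ is a uniform limit of polynomials on $O$. So for each $\delta>0$ there is a polynomial $q$ with
\begin{equation}\label{eq:runge}
|e^q-\psi|\leq\delta\quad\text{on }O.
\end{equation}
For small $\delta$, the functions $e^{q}$ and $e^{-q}$ are bounded on $O$ independently of $\delta$. We have no such bound on $Z$, and none will be used.

\paragraph{Step 3: additive splitting}
There are bounded real-linear maps $S_1:H^\infty(O)\to H^\infty(U)$ and $S_2:H^\infty(O)\to H^\infty(B)$ such that $S_1w$ is symmetric and
\begin{equation}\label{eq:split}
S_1w-S_2w=w\quad\text{on }O.
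\end{equation}
To construct them, take a smooth function $\chi$ on $\C$ with $\chi=1$ for $\dist(s,\ell)\leq4\rho/3$ and $\chi=0$ for $\dist(s,\ell)\geq2\rho$. The area integral
\[
Cw(s)=\frac1\pi\iint_O\frac{w(\zeta)\,\bar\partial\chi(\zeta)}{s-\zeta}\dd^2\zeta
\]
is continuous, is bounded by a constant times $\|w\|$, and satisfies $\bar\partial\,Cw=1_O\,w\,\bar\partial\chi$ in the sense of distributions. Extend $\chi w$ and $(\chi-1)w$ by zero outside $O$. Then $w_1=\chi w-Cw$ is holomorphic on $\Omega_1\setminus Z$, and $w_2=(\chi-1)w-Cw$ is holomorphic on $B$. The reflection $w_1^*(s)=\overline{w_1(\bar s)}$ is holomorphic on $\Omega_1\setminus Z^*$, which contains $B$. Take $S_1w=w_1+w_1^*$ and $S_2w=w_2+w_1^*$.

\paragraph{Step 4: gluing}
For small $w\in H^\infty(O)$ put
\[
W=S_1w,\qquad V=S_2w-(\phi_W-\phi_0)\in H^\infty(B).
\]
The map $w\mapsto V$ is Lipschitz near $0$, vanishes at $0$, and does not depend on $q$. We want to define
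\begin{equation}\label{eq:glue}
\tilde Q=Q+W\ \text{ on }U,\qquad
\tilde Q=\phi_W+\exp(q+e^{-q}V)\ \text{ on }B.
\end{equation}
On the overlap $U\cap B=O$ we have $Q+W-\phi_W=\psi+V+w$ by \eqref{eq:split}. So the two definitions agree if and only if
\begin{equation}\label{eq:fix}
w=(e^q-\psi)+e^q\bigl[\exp(e^{-q}V)-1-e^{-q}V\bigr]\quad\text{on }O.
\end{equation}
Consider the ball $\|w\|\leq2\delta$ in $H^\infty(O)$. The first term on the right has norm at most $\delta$, by \eqref{eq:runge}. The second has norm at most $C_1\delta^2$ and Lipschitz constant at most $C_1\delta$, with $C_1$ independent of $\delta$. For small $\delta$ the right-hand side is therefore a contraction of the ball, and \eqref{eq:fix} has a solution.

With this solution, \eqref{eq:glue} and reflection to $B^*$ define a symmetric function $\tilde Q\in H^\infty(\Omega_1)$. On $U$ it satisfies $|\tilde Q-Q|\leq2\|S_1\|\delta$.

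\paragraph{Step 5: counting zeros}
For $s\in B$, \eqref{eq:ab}, \eqref{eq:sheets} and \eqref{eq:glue} give
\[
D_{\tilde Q}=e^{-\eta\tilde Q}\,\beta\cdot(\tilde Q-\phi_W)=e^{-\eta\tilde Q}\,\beta\,\exp(q+e^{-q}V)\neq0.
\]
For $s\in(\overline\Sigma\cap\Omega_1)\setminus B$, all points $s+\ii k\omega$ lie in $U$. So $D_{\tilde Q}\to D_Q$ uniformly on this set as $\delta\to0$.

Surround the zeros of $D_Q$ in $\Sigma\cap\HH$, other than $s_0$, by small disjoint discs in $(\Sigma\cap\Omega_1)\setminus\overline B$. On the part of $\overline\Sigma\cap\HH$ outside $B$ and these discs, $|D_Q|$ has a positive lower bound. So $D_{\tilde Q}$ has no zero there for small $\delta$. This part includes the two boundary rays, whose translates make up $\Gamma$. Hence $\tilde Q\in\mathcal A$.

By Rouch\'e's theorem each disc contains equally many zeros of $D_{\tilde Q}$ and $D_Q$. The zero $s_0$ has disappeared, so $\mathcal N(\tilde Q)<\mathcal N(Q)$. \qed

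\subsection{Proof of Lemma~\ref{lem:generic}}
\label{app:generic}
By the Kupka--Smale theorem \cite{Pe67}, all periodic orbits are hyperbolic for a residual set of $f$. A hyperbolic orbit has a locally unique continuation over an open set of vector fields; we call this a branch. The triples (vector field, point on a hyperbolic periodic orbit, period) form a subset of a second countable space. Hence countably many branches contain all hyperbolic periodic orbits of all vector fields.

It therefore suffices to show, for one branch and one integer $M$, that the following property is open and dense in the domain of the branch:
\begin{quote}
$P_0$ has simple eigenvalues, every non-real eigenvalue satisfies (C1), and $G_m(\sigma-\ii m\omega/2)\neq0$ for $m=1,2$ and $|\sigma|\leq M$.
\end{quote}
The choice of phase on the orbit is irrelevant, since it changes $G_m$ by a factor of modulus $1$. Openness follows from continuous dependence. For density we make finitely many arbitrarily small perturbations, each of which achieves an open condition. We call $\delta A$ \emph{admissible} if $\delta A\,\dot x_*=0$. Such perturbations are available by Lemma~\ref{lem:tube}.

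\paragraph{Step 1: preparation}
Conjugating $f$ by a diffeomorphism near the identity moves $x_*$ to any nearby curve. So we may assume that
\begin{equation}\label{eq:prep}
\int_0^Te^{-\ii\omega t}c^T\dot x_*\dd t\neq0,\qquad c^T\dot x_*(0)\neq0,\qquad b\notin\R\dot x_*(0).
\end{equation}
Let $\chi$ be a bump function in $(0,T)$ with integral $1$, and let $E$ be a matrix with $E\dot x_*(0)=0$. The admissible perturbation $\delta A=\chi\Phi E\Phi^{-1}$ changes $P_0$ to $P_0e^E$. So we may assume that the eigenvalues of $P_0$ are simple.

An admissible perturbation can add to $A(0)^Tc$ any small vector orthogonal to $\dot x_*(0)$. By \eqref{eq:prep}, no such non-zero vector is parallel to $c$. So we may also assume that, on an interval $\mathcal I$ around $0$,
\begin{equation}\label{eq:prep2}
A(t)^Tc\notin\R c,\qquad b\notin\R\dot x_*(t).
\end{equation}

\paragraph{Step 2: the zeros of $d$}
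Let $s$ be an exponent of an eigenvalue $\lambda$. As $\lambda$ is simple, $\operatorname{adj}(I-e^{-sT}P_0)=v_0w_0^T$ with right and left eigenvectors $v_0$ and $w_0$. By \eqref{eq:voc},
\begin{equation}\label{eq:pole}
G_m(s)=\frac1T\int_0^Te^{-\ii m\omega t}c^Tv\dd t\cdot\int_0^Tw^Tb\dd t,
\end{equation}
where $v=e^{-st}\Phi v_0$ and $w^T=e^{st}w_0^T\Phi^{-1}$ vanish nowhere. For non-real $\lambda$ take $m=0$ and any exponent. For real $\lambda$ take the $m\in\{1,2\}$ with $(-1)^m=\operatorname{sign}\lambda$, and the exponent with imaginary part $-m\omega/2$. We show that both integrals in \eqref{eq:pole} can be made non-zero.

Let $\Xi(t)$ be small, real and periodic with $\Xi\dot x_*=0$. The substitution $x\mapsto(I+\Xi)x$ defines an admissible change of $A$; we keep $b$ and $c$ fixed. This change preserves the multipliers and replaces $v$ and $w^T$ by $(I+\Xi)v$ and $w^T(I+\Xi)^{-1}$. We use $\Xi=\chi(t)\,e\,l(t)^T$, where $\chi$ is a narrow bump near $t=0$, $e\in\R^n$, and $l(t)$ is real and orthogonal to $\dot x_*(t)$.

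By \eqref{eq:prep2} we can arrange $w^Te\neq0$ and $l^Tb\neq0$. Then the second integral changes to first order, so it can be made non-zero. If $\lambda\neq1$, then $v(t)\notin\C\dot x_*(t)$. We can then take $e=c$ and $l^Tv\neq0$, which changes the first integral. If $\lambda=1$, then $m=2$ and $v$ is a multiple of $e^{\ii\omega t}\dot x_*$, so the first integral is non-zero by \eqref{eq:prep}.

After these perturbations (C1) holds. Moreover, for $m=1,2$, the functions $G_m$ and $d$ have no common zero on the line $\Im s=-m\omega/2$.

\paragraph{Step 3: the remaining zeros are regular}
Let $m\in\{1,2\}$ and $s=\sigma-\ii m\omega/2$ with $G_m(s)=0$. Then $d(s)\neq0$ and $g_m(s)=0$. Now let $v$ and $w$ be the periodic solutions of
\[
\dot v+(s-A)v=b,\qquad -\dot w+(s-A^T)w=e^{-\ii m\omega t}c.
\]
The derivative of $G_m(s)$ in the direction $\delta A$ is $d(s)T^{-1}\int_0^Tw^T\delta A\,v\dd t$. We claim that this real-linear map from admissible $\delta A$ to $\C$ is onto.

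Suppose not. Testing with $\delta A=\chi\,e\,l^T$ shows that there is a $\vartheta\in\R$ with
\[
\Re\bigl[e^{\ii\vartheta}(l^Tv(t))\,w(t)\bigr]=0\quad\text{for all $t$ and all real }l\perp\dot x_*(t).
\]
If $v=\kappa(t)\dot x_*$ held throughout $\mathcal I$, then $b=(\dot\kappa+s\kappa)\dot x_*$, contrary to \eqref{eq:prep2}. So $l(t)^Tv(t)\neq0$ on a subinterval of $\mathcal I$, for some smooth $l\perp\dot x_*$. On this subinterval $w=e^{\ii\phi}\tilde w$ with smooth real $\phi(t)$ and $\tilde w(t)\in\R^n$. Put $\Theta=\phi+m\omega t$. The imaginary and real parts of the equation for $w$ become
\[
(\dot\Theta-m\omega/2)\,\tilde w=c\sin\Theta,\qquad
-\dot{\tilde w}+(\sigma-A^T)\tilde w=c\cos\Theta.
\]
If $\sin\Theta\neq0$ somewhere, then $\tilde w$ is a non-zero multiple of $c$ near that point. The second equation then gives $A^Tc\in\R c$, contrary to \eqref{eq:prep2}. Otherwise $\Theta$ is constant and $\cos\Theta=\pm1$. The first equation then gives $\tilde w=0$, and the second gives $c=0$. This contradiction proves the claim.

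\paragraph{Step 4: conclusion}
Fix $m$. The set of $\sigma\in[-M,M]$ with $G_m(\sigma-\ii m\omega/2)=0$ is compact. So there is a finite-dimensional space $\mathcal E$ of admissible perturbations on which the derivative is onto at all of these points. For small $\delta A\in\mathcal E$, the pairs $(\sigma,\delta A)$ with $|\sigma|\leq M$ at which $G_m$ vanishes then lie in a manifold of dimension $\dim\mathcal E-1$. Its projection to $\mathcal E$ has measure zero. Hence there are arbitrarily small $\delta A$ that remove all zeros. Doing this for $m=1$ and then for $m=2$ proves density.

For the statement on linear systems, all $\delta A$ and $\Xi$ are allowed and the conditions involving $\dot x_*$ are dropped. In Step 2 every eigenvalue is treated like $\lambda\neq1$. In Step 3, $v$ cannot vanish on an interval because $b\neq0$. The rest is unchanged. \qed

\subsection{Proof of Lemma~\ref{lem:real}}
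\label{app:real}
Let $\mathfrak{sl}_n$ be the space of real traceless matrices, and write $\Ad(g)M=gMg^{-1}$.

\paragraph{Step 1: the convex hull of $\Ad(SL_n(\R))$ is all of $\operatorname{End}(\mathfrak{sl}_n)$}
Otherwise the hull lies in a half-space. Then there is a non-zero linear functional $\ell$ such that $\psi(g)=\ell(\Ad g)$ is bounded above, say by $C$. For $n\geq3$ only scalar matrices commute with $SO(n)$, so $\Ad$ has mean zero over $SO(n)$. For each $g$, the function $k\mapsto\psi(kg)$ on $SO(n)$ thus has mean zero and is at most $C$. Its $L^1$ norm is therefore at most $2C$. All these functions lie in one finite-dimensional space, so $\psi$ is bounded.

For a matrix unit $E_{jl}$ with $j\neq l$, the function $t\mapsto\psi(g(I+tE_{jl}))$ is a bounded polynomial, hence constant. The matrices $I+tE_{jl}$ generate $SL_n(\R)$. So $\psi$ is constant, and thus zero. But $\Ad$ is absolutely irreducible, so its image spans $\operatorname{End}(\mathfrak{sl}_n)$ by Burnside's theorem. This contradicts $\ell\neq0$.

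\paragraph{Step 2: piecewise constant frames}
For a measurable $\Phi$ on $[0,1]$ with values in a compact subset of $GL_n(\R)$, let $Y_\Phi(K)$ be the value at time $1$ of the solution of
\[
\dot Y=-\Phi^{-1}K^\circ\Phi\,Y,\qquad Y(0)=I.
\]
All limits below are locally uniform in $K\in\C^{n\times n}$.

Step functions $\Phi$ with values in $SL_n(\R)$ give all products $\prod_j\exp(-t_j\Ad(g_j)K^\circ)$ with $t_j\geq0$ and $\sum_jt_j=1$. Let $L_1,\ldots,L_p\in\operatorname{End}(\mathfrak{sl}_n)$, extended complex-linearly. By Step 1, each $-pL_j$ is a convex combination of maps $\Ad(g)$. We allot the time $1/p$ to each $j$ and use the Lie product formula. This shows that $\prod_j\exp(L_jK^\circ)$ is a limit of functions $Y_\Phi$.

Put $E_+=\sum_{j<n}E_{j,j+1}$ and $E_-=\sum_{j<n}(h_1+\dots+h_j)E_{j+1,j}$. Then $[E_+,E_-]=H:=\diag(h_1,\ldots,h_n)$. If $\xi$ is an entry of $K^\circ$, then $\xi E_\pm$ are linear in $K^\circ$, and
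\[
\exp(\xi^2H)=\lim_{p\to\infty}\bigl(e^{\xi E_+/p}e^{\xi E_-/p}e^{-\xi E_+/p}e^{-\xi E_-/p}\bigr)^{p^2}.
\]
Taking the product over all entries shows that $\exp(q(K)H)$ is a limit of functions $Y_\Phi$ with step functions $\Phi$.

\paragraph{Step 3: smooth frames}
Let $P_0=\diag(\Lambda_1,\ldots,\Lambda_n)$, and let $e_1,\ldots,e_n$ be the standard basis. Changing $\Phi$ on a set of small measure, within a fixed compact set of matrices, changes $Y_\Phi$ only slightly. The matrices of positive determinant form a connected group. So we may replace each step function by a smooth $\Phi$ such that $\Phi=I$ near $0$, $\Phi=P_0$ near $1$, and $\Phi(t)e_2$ passes through each of $\pm e_1,\ldots,\pm e_n$.

Then $A=\dot\Phi\Phi^{-1}$ extends to a smooth function of period $1$. The substitution $x=e^{-\kappa(K)t}\Phi Y$ shows that $P(K)=e^{-\kappa(K)}P_0Y_\Phi(K)$. By Step 2, these matrices approximate $P^\infty(K)$.

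\paragraph{Step 4: closing the orbit}
The vectors $\int_0^1\rho\,\Phi e_2\dd t$, with smooth $\rho\geq0$ compactly supported in $(0,1)$, form a convex cone. Its closure contains all $\pm e_j$, so the cone is $\R^n$. Choose $\rho$ with $\int_0^1(1+\rho)\Phi e_2\dd t=0$, and replace $\Phi$ by $(1+\rho)\Phi$. This changes neither $Y_\Phi$ nor $P(K)$.

Since $P_0e_2=e_2$, the curve $x(t)=\int_0^t\Phi e_2\dd t'$ is now smooth, closed and immersed, and $\ddot x=A\dot x$. As $n\geq3$, there are embedded closed curves $x_*$ arbitrarily $C^2$-close to $x$. The matrix function
\[
A_*=A+(\ddot x_*-A\dot x_*)\,\dot x_*^T/|\dot x_*|^2
\]
is then uniformly close to $A$ and satisfies $\ddot x_*=A_*\dot x_*$. Lemma~\ref{lem:tube} provides a vector field with orbit $x_*$ and linearisation $A_*$. Making all approximations accurate to within $1/i$ on $\|K\|\leq i$ gives the sequence $f_i$. \qed

\end{document}
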